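\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\def\Cox{\hfill\Box}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\b{\beta}
\def\l{\lambda}
\def\k{\kappa}

\begin{document}

\title{A short proof of the purity of the\\ free Potts measure on random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Formentin and K\"ulske found an explicit condition under which the Potts measure with free boundary condition on a Galton--Watson tree is extremal. We prove their theorem directly from the definition of extremality, without quoting any other result. Earlier proofs follow the spin at the root through a recursion over subtrees, and then have to pass from the root to the whole measure. We use a single sequence of numbers, the symmetrized entropies between the balls around the root and a fixed distant boundary. Two consecutive terms of this sequence are averages of the numerator and of the denominator in the constant of the theorem.
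\end{abstract}

\section{Introduction}

A spin system on a tree can have many Gibbs measures while the one obtained from free boundary conditions is still pure. Non-uniqueness only requires that some boundary condition be felt far inside the volume. Purity concerns the boundary conditions that are typical for the measure itself, and these may be forgotten at much lower temperatures.

The Ising model shows this clearly. Put $\theta=\tanh\b$, where $\b>0$ is the inverse temperature, and let every vertex have $d$ children. Uniqueness is lost when $d\theta$ exceeds $1$, but the free measure stays extremal as long as $d\theta^2\le1$ \cite{BRZ,Io}. General trees are treated in \cite{EKPS,PP}.

The same question is studied as the reconstruction problem. A symbol is sent from the root through independent noisy edges, and one asks whether a remote generation still carries information about it \cite{MP}. With more than two symbols the threshold is much harder to locate, which makes explicit sufficient conditions for purity useful.

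\subsection{The Potts model}

Let $T$ be a tree with root $0$ and finite degrees. Write $L_n$ for its $n$-th generation, $T^n=L_0\cup\dots\cup L_n$ for the ball of radius $n$, and $w^-$ for the parent of $w$. Each vertex carries a spin $\eta(v)\in\{1,\dots,q\}$, where $q\ge2$, and an edge $(v,w)$ has the weight $\exp(2\b\delta_{\eta(v),\eta(w)})$.

A probability measure is a {\em Gibbs measure} if, for every finite set $\Lambda$, the law of $\eta_\Lambda$ given the other spins is proportional to the product of the weights of the edges meeting $\Lambda$. It is {\em extremal}, or pure, if it is not a proper convex combination of two different Gibbs measures.

The {\em free measure} $\P$ is the Gibbs measure whose marginal on each $T^n$ is proportional to the product of the weights of the edges inside $T^n$. The normalized edge weight is
\[
\frac{e^{2\b\delta_{ij}}}{e^{2\b}+q-1}=\l\,\delta_{ij}+\frac{1-\l}{q},
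\qquad\text{where}\quad
\l=\frac{e^{2\b}-1}{e^{2\b}+q-1}=\frac{2\theta}{q-(q-2)\theta}.
\]
So $\P$ can be sampled from the root outwards. The root spin is uniform. Independently along each edge, the child copies its parent with probability $\l$, and otherwise draws a fresh uniform spin. In particular every single spin is uniform.

\subsection{Random trees}

We take for $T$ a Galton--Watson tree, in which the numbers $d_v$ of children are independent and identically distributed. Leaves are allowed. Both the law of the tree and the corresponding expectation are written $\Q$. All we shall need is that $\Q(|L_N|)=\Q(d_0)^N$.

\subsection{The criterion for extremality}

Define
\begin{equation}\label{cbar}
\bar c(\b,q)=\sup_{p}
\frac{\sum_{i=1}^q(qp_i-1)\log\bigl(1+(e^{2\b}-1)p_i\bigr)}
{\sum_{i=1}^q(qp_i-1)\log qp_i},
\end{equation}
where $p$ runs over the non-uniform probability vectors with positive entries. The quotient is positive for these $p$. Vectors with a zero entry make the denominator infinite, so admitting them would change nothing. At the uniform vector both sums vanish.

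\begin{thm}[Formentin and K\"ulske \cite{FK1}]\label{thm1}
If
\[
\Q(d_0)\,\frac{2\theta}{q-(q-2)\theta}\,\bar c(\b,q)<1,
\]
then the free measure $\P$ is extremal for $\Q$-almost every tree $T$.
\end{thm}

{\bf Remark:} On a regular tree, purity fails when $d\l^2>1$, by the Kesten--Stigum bound \cite{KS}. Sly \cite{Sly} showed that this bound is sharp for $q=3$ and large $d$, and that it is not sharp for $q\ge5$. The recent preprints \cite{O3,O4} announce sharpness for $q=3$ and $q=4$ on all regular and Poisson trees. Theorem \ref{thm1} applies to every $q$ and every offspring law.

\medskip

We now describe the earlier proofs. The original one \cite{FK1} generalizes the approach of \cite{PP} to the Ising model. It combines a recursion for log-likelihood ratios, a recursion for boundary measures, and a symmetrization over the Potts indices. In \cite{FK2} its authors simplified it, organizing it around a recursion formula for the symmetrized entropy at the root of a subtree. The shortest version we know is that of Gu and Polyanskiy \cite[Theorem 1]{GP2}. They take the additivity of this entropy from \cite{FK2} and combine it with data processing inequalities. A related argument for the Ising model appears in \cite{JKLM}, and one with mutual information and a different constant in \cite{GP1}.

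What these arguments establish is that the spin at the root forgets the boundary. To reach Theorem \ref{thm1} one must still extend this to all cylinder events, deduce that the tail $\sigma$-algebra is trivial, and use the characterization of extremal Gibbs measures \cite[Chapter 7]{Ge}.

We keep the symmetrized entropy of \cite{FK1,FK2}, and we exploit the same property of it as they do: the log-likelihood is a sum over independent branches. Indeed, the case $n=1$ of \eqref{num} below is their recursion formula at the root. Our change is to apply this entropy to a {\em whole ball}, and to compare two consecutive radii. Both entropies are then sums over the same vertices and involve the same conditional probabilities, so \eqref{cbar} compares them term by term. This removes the recursion over subtrees, since we never compute the conditional law at a vertex from the laws at its children. It also removes the passage from the root to the whole measure. A ball sees all cylinder events, and extremality follows from one chain of inequalities.

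\section{Proof}

Put $\k=\l\,\bar c(\b,q)$, and let $\E$ denote expectation over the spins on a fixed tree. Fix $N\ge1$ and call $\xi=\eta_{L_N}$ the boundary. For $n<N$ and a configuration $x$ on $T^n$, write $\P(x)$ and $\P(x|\xi)$ for the probability of $\eta_{T^n}=x$ and for its conditional probability given $\xi$. Both are positive.

\begin{defn}
For $0\le n<N$, the symmetrized entropy between the ball $T^n$ and the boundary is
\begin{equation}\label{defm}
m_n=\E\sum_{x}\bigl(\P(x|\xi)-\P(x)\bigr)\log\frac{\P(x|\xi)}{\P(x)},
\end{equation}
where $x$ runs over the configurations on $T^n$.
\end{defn}

\subsection{Decay of the entropy from generation to generation}

\begin{prop}\label{prop1}
On every tree,
\[
m_{n-1}\le\k\,m_n\quad\text{for }1\le n<N,
\qquad\text{and}\qquad m_{N-1}\le2\b\,|L_N|.
\]
\end{prop}

{\bf Proof of Theorem \ref{thm1}: }
By hypothesis $\sum_N\k^N|L_N|$ has finite $\Q$-mean, so $\k^N|L_N|\to0$ for almost every tree. Fix such a tree, and suppose that $\P=a\nu+(1-a)\nu'$ with $0<a<1$ and Gibbs measures $\nu,\nu'$.

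Let $x$ be a configuration on $T^n$ and let $N>n$. The Gibbs property in the volume $T^{N-1}$ gives $\nu(x)=\int\P(x|\xi)\,\nu(d\xi)$. We use in turn the Cauchy--Schwarz inequality together with $a\nu\le\P$, the bound $(s-t)^2\le(s-t)\log(s/t)$ for $s,t\in(0,1]$, and Proposition \ref{prop1}:
\[
a\bigl(\nu(x)-\P(x)\bigr)^2
\le\E\bigl(\P(x|\xi)-\P(x)\bigr)^2
\le m_n
\le2\b\,\k^{N-1-n}|L_N|.
\]
Letting $N\to\infty$ gives $\nu(x)=\P(x)$. Since $n$ and $x$ were arbitrary, $\nu=\P$. $\Cox$

\subsection{Comparing two consecutive balls}

{\bf Proof of Proposition \ref{prop1}: }
Let $\eta'$ be an independent copy of $\eta$, and let $\xi$ still be the boundary of $\eta$. Given $\xi$, the restrictions of $\eta$ and $\eta'$ to $T^n$ have the laws $\P(\cdot|\xi)$ and $\P(\cdot)$. As $\P(x|\xi)/\P(x)=\P(\xi|x)/\P(\xi)$, the definition \eqref{defm} reads
\begin{equation}\label{copy}
m_n=\E\log\frac{\P(\xi|\eta_{T^n})}{\P(\xi|\eta'_{T^n})}.
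\end{equation}

Fix $1\le n\le N$. For $w\in L_n$, let $\xi_w$ be the part of $\xi$ in the subtree rooted at $w$; it may be empty. The laws of the spins at $w$ and at its parent, given $\xi_w$, are
\begin{align}
p_w(i)&:=\P(\eta(w)=i\,|\,\xi_w),\nonumber\\
\bar p_w(i)&:=\P(\eta(w^-)=i\,|\,\xi_w)
=\l\,p_w(i)+\frac{1-\l}{q}
=\frac{1+(e^{2\b}-1)p_w(i)}{e^{2\b}+q-1}.\label{parent}
\end{align}
Here \eqref{parent} holds because $\eta(w^-)$ equals $\eta(w)$ if the spin was copied, and is uniform and independent of $\xi_w$ otherwise. The choice between these two cases is itself independent of $(\eta(w),\xi_w)$.

The blocks $\xi_w$ are independent given $\eta_{T^n}$, and the law of $\xi_w$ then depends only on $\eta(w)$. They are also independent given $\eta_{T^{n-1}}$, and the law of $\xi_w$ then depends only on $\eta(w^-)$. Since single spins are uniform, Bayes' formula yields
\[
\P(\xi|\eta_{T^n})=C\prod_{w\in L_n}p_w(\eta(w)),
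\qquad
\P(\xi|\eta_{T^{n-1}})=C\prod_{w\in L_n}\bar p_w(\eta(w^-)),
\]
with $C=\prod_w q\,\P(\xi_w)$.

Insert these products in \eqref{copy}, where $C$ cancels, and condition the term belonging to $w$ on $\xi_w$. The spins $\eta(w)$ and $\eta(w^-)$ then have the laws $p_w$ and $\bar p_w$, while those of $\eta'$ remain uniform. The term of $w$ is therefore
\[
\E\sum_i\Bigl(p_w(i)-\frac1q\Bigr)\log p_w(i)\ \text{ in } m_n,
\qquad
\E\sum_i\Bigl(\bar p_w(i)-\frac1q\Bigr)\log\bar p_w(i)\ \text{ in } m_{n-1}.
\]
In each sum the coefficients add up to zero, so constant factors inside the logarithm do not matter. With \eqref{parent} we obtain
\begin{align}
m_n&=\frac1q\sum_{w\in L_n}\E\sum_{i=1}^q\bigl(qp_w(i)-1\bigr)\log qp_w(i)
&&(n<N),\label{den}\\
m_{n-1}&=\frac\l q\sum_{w\in L_n}\E\sum_{i=1}^q\bigl(qp_w(i)-1\bigr)\log\bigl(1+(e^{2\b}-1)p_w(i)\bigr)
&&(n\le N).\label{num}
\end{align}

The inner sums are the denominator and the numerator of \eqref{cbar} at $p=p_w$. For $n<N$ the vector $p_w$ has positive entries, so $m_{n-1}\le\l\,\bar c(\b,q)\,m_n$. For $n=N$ it is a point mass, so the inner sum in \eqref{num} equals $2\b(q-1)$, and $m_{N-1}\le2\b|L_N|$. $\Cox$

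\bigskip

The proof of Theorem \ref{thm1} is now complete. We add two comments on its scope and on the constant.

\medskip

{\bf Remark:} The randomness of the tree served only to make $\k^N|L_N|$ small. The same proof shows that $\P$ is extremal on every tree with $\liminf_N\k^N|L_N|=0$.

\medskip

{\bf Remark:} The criterion of \cite{GP1} replaces $\k$ by the best constant $\k'$ in
\[
S\bigl(\l p+(1-\l)u\bigr)\le\k'\,S(p),
\]
where $u$ is the uniform vector and $S(p)=\sum_ip_i\log qp_i$. The two constants can be compared directly. Put $p^t=u+t(p-u)$ and $F(t)=S(p^t)$. For $0<t<1$, the denominator and the numerator of \eqref{cbar} at $p^t$ are $qtF'(t)$ and $qtF'(\l t)$. Hence $\l F'(\l t)\le\k F'(t)$, and integration from $0$ to $1$ gives $F(\l)\le\k F(1)$. Thus $\k'\le\k$: the non-reconstruction criterion of \cite{GP1} is always at least as good as the condition in Theorem \ref{thm1}.

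\end{document}
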